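\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}

\title[Kato smoothing by reflection]
{Kato smoothing by reflection\\
and Strichartz estimates for magnetic wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  D'Ancona proved that if $H\ge0$ and $A$ is $H$-(super)smooth, then
  $AH^{-\frac14}$ is $\sqrt H$-(super)smooth. We derive the two resolvent
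  bounds from a change of variable and a reflection identity for a scalar
  function. The factor $\pi+3$ in the constants becomes $2$ for smoothness
  and $3$ for supersmoothness, and both values are optimal.

  We also give a short proof of his Strichartz estimates for wave equations
  with large magnetic potentials, starting from the same results of
  Erdo\u{g}an, Goldberg and Schlag on the Schr\"odinger operator.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Kato's theory of smooth operators \cite{Kato}, \cite{KY} turns uniform bounds
for the resolvent $R(z)=(H-z)^{-1}$ of a selfadjoint operator into spacetime
estimates for $e^{itH}$. Since the work of Rodnianski and Schlag \cite{RS} it
has been a standard route to Strichartz estimates for Schr\"odinger equations
with potentials.

For wave equations one needs the same information about $\sqrt H$. For
potentials of critical decay this was obtained in \cite{BPST} by complex
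interpolation and commutator estimates. D'Ancona \cite[Theorem 2.4]{D} then
found the general principle: for any $H\ge0$,
\begin{center}
  $A$ is $H$-(super)smooth
  $\implies$
  $AH^{-\frac14}$ is $\sqrt H$-(super)smooth.
\end{center}
His proof cancels the pole of $H^{-\frac12}(\sqrt H-z)^{-1}$ against a
combination of resolvents of $H$ at two points. The remainder is represented by
Stone's formula, and two families of integrals depending on $\arg z$ are
estimated.

For smoothness, a more direct argument is known: one changes variable in the
spectral density. This goes back to the characterization of smoothness in
\cite{Kato}, and it underlies the comparison principles of \cite{RuSu} and
\cite{BRS}. We use it without any claim of novelty. However, a bound on the
density does not control the real part of the resolvent, and for
supersmoothness we know of no general proof other than the one in \cite{D}.

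The first purpose of this note is to show that no integral has to be computed
in that case. If $\|v\|=1$ and
\begin{equation*}
  F(z)=(R(z)A^*v,A^*v),\qquad
  G(z)=((\sqrt H-z)^{-1}H^{-\frac14}A^*v,H^{-\frac14}A^*v),
\end{equation*}
then
\begin{equation*}
  G(z)+G(-z)=2F(z^2),\qquad\text{and}\qquad
  |G(z)|\le F(0-)\quad\text{for }\Re z\le0 .
\end{equation*}
Hence $\sup|G|\le3\sup|F|$, and the factor $3$ cannot be lowered; see
Theorem \ref{the:wave} and Remark \ref{rem:sharp}. The idea of subtracting a
resolvent of $H$ is already in \cite{D}, and such splittings are familiar for
$\sqrt{-\Delta}$ (see e.g.~\cite{U}). The point here is that the remainder is
$G$ itself at the reflected point, where positivity bounds it.

The second purpose is to shorten the proof of the main application in \cite{D}.
Write $\bra x=(1+|x|^2)^{\frac12}$, $|D|=(-\Delta)^{\frac12}$ and
$\|u\|_{\dot H^s_q}=\||D|^su\|_{L^q}$. Let
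\begin{equation*}
  H=(i\nabla+A(x))^2+V(x)\quad\text{on $\R^n$, $n\ge3$,}
\end{equation*}
be the selfadjoint operator with form domain $H^1(\R^n)$, where
$A:\R^n\to\R^n$ is continuous, $V$ is real, and for some $\epsilon_0>0$
\begin{equation}\label{eq:ass}
  |A(x)|+\bra x|V(x)|\lesssim\bra x^{-1-\epsilon_0},\qquad
  \bra x^{1+\epsilon}A\in\dot H^{\frac12}_{2n}
  \quad\text{for }0<\epsilon<\epsilon_0 .
\end{equation}
We assume that $0$ is neither an eigenvalue nor a resonance, the latter meaning
\begin{equation}\label{eq:reson}
  \bra x^{\frac{n-4}2-}u\in L^2,\quad Hu=0\quad\implies\quad u=0 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{D}}]\label{the:str}
  Suppose in addition that $H\ge0$. Then
  \begin{equation*}
    \||D|^{\frac1q-\frac1p}e^{it\sqrt H}f\|_{L^pL^q}
    \lesssim\|f\|_{\dot H^{\frac12}},
    \qquad
    \||D|^{\frac1q-\frac1p}\sin(t\sqrt H)H^{-\frac12}g\|_{L^pL^q}
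    \lesssim\|g\|_{\dot H^{-\frac12}}
  \end{equation*}
  whenever $2<p\le\infty$, $2\le q<\frac{2(n-1)}{n-3}$ and
  $\frac2p+\frac{n-1}q=\frac{n-1}2$.
\end{theorem}

As in \cite{D}, we take the estimates for the Schr\"odinger operator from
Erdo\u{g}an, Goldberg and Schlag \cite{EGS} and follow the scheme of \cite{RS}
and \cite{BPST}. The simplification is that the whole perturbation factors
through a single smoothing operator, by a pointwise commutator bound. There is
one Duhamel term instead of three, and neither $A_2$ weights nor the weighted
operator bounds of \cite[Lemma 6.2]{EGS} enter the deduction. No result of
\cite{D} is used below.

\section{Abstract Kato smoothing}\label{sec:kato}

In this section $H$ is a selfadjoint operator on a Hilbert space $\cH$, and $A$
is a closed, densely defined operator from $\cH$ to a Hilbert space $\cH_1$. We
abbreviate $L^2\cH_1=L^2(\R;\cH_1)$. Step functions are measurable, have
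bounded support and take finitely many values.

\begin{definition}[\cite{Kato}, \cite{KY}]
  The operator $A$ is \emph{$H$-smooth with constant $a$} if, for all nonreal
  $z$ in some strip $|\Im z|<\eta$,
  \begin{equation*}
    |\Im(R(z)A^*v,A^*v)|\le a\|v\|^2,\qquad v\in D(A^*).
  \end{equation*}
  It is \emph{$H$-supersmooth with constant $a$} if the same bound holds for
  $|(R(z)A^*v,A^*v)|$.
\end{definition}

\begin{theorem}[{\cite[Theorem 5.1]{Kato}, \cite[Theorem XIII.25]{ReSi}}]
\label{the:kato}
  $A$ is $H$-smooth with constant $a$ if and only if, for each $f\in\cH$, we
  have $e^{-itH}f\in D(A)$ for a.e.~$t$ and
  $\|Ae^{-itH}f\|_{L^2\cH_1}^2\le2a\|f\|^2$.
\end{theorem}

Now let $\nu\in\R$ satisfy $H+\nu\ge0$, and put $K=\sqrt{H+\nu}$. Negative
powers of $K$ are defined to be zero on $\ker K$. With this convention the next
two statements contain both Theorem 2.4 and Corollary 2.5 of \cite{D}, where
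$AK^{-\frac12}$ is also assumed to be closed.

\begin{theorem}\label{the:wave}
  \textup{(i)} If $A$ is $H$-smooth with constant $a$, then $AK^{-\frac12}$ is
  densely defined and closable, and its closure $B$ is $K$-smooth with constant
  $2a$.
  \\
  \textup{(ii)} If $A$ is $H$-supersmooth with constant $a$, then $B$ is
  $K$-supersmooth with constant $3a$.
\end{theorem}

\begin{proof}
  The hypotheses are invariant under real translations of $H$, so let $\nu=0$.
  Fix a unit vector $v\in D(A^*)$, let $\mu$ be the spectral measure of $H$ at
  $A^*v$, and set
  \begin{equation*}
    F(z)=(R(z)A^*v,A^*v)=\int\frac{d\mu(\lambda)}{\lambda-z}.
  \end{equation*}
  In both cases $|\Im F|\le a$ near the real axis, so Stieltjes inversion gives
  \begin{equation}\label{eq:dens}
    d\mu\le\frac a\pi\,d\lambda .
  \end{equation}
  In particular $A^*v\perp\ker K$ and $\int\lambda^{-\frac12}d\mu<\infty$. Thus
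  $T=K^{-\frac12}A^*$ is defined on all of $D(A^*)$, and the function to be
  estimated is
  \begin{equation*}
    G(z)=((K-z)^{-1}Tv,Tv)
    =\int\frac{d\mu(\lambda)}{\sqrt\lambda\,(\sqrt\lambda-z)},
    \qquad z\notin\R .
  \end{equation*}

  (i) By \eqref{eq:dens} and the substitution $\lambda=k^2$,
  \begin{equation*}
    |\Im G(z)|\le\frac{2a}\pi\int_0^\infty\frac{|\Im z|}{|k-z|^2}\,dk\le2a .
  \end{equation*}

  (ii) Since $F$ vanishes at infinity in $|\Im z|\ge\eta/2$, the maximum
  principle and continuity give $|F|\le a$ on $\C\setminus[0,\infty)$. If
  $\Re z\le0$, then $|\sqrt\lambda-z|\ge\sqrt\lambda$, so by monotone
  convergence
  \begin{equation}\label{eq:left}
    |G(z)|\le\int\frac{d\mu(\lambda)}\lambda=\lim_{s\downarrow0}F(-s)\le a .
  \end{equation}
  If $\Re z>0$, we apply \eqref{eq:left} at $-z$ and obtain $|G(z)|\le3a$ from
  the identity
  \begin{equation}\label{eq:refl}
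    G(z)+G(-z)=2F(z^2).
  \end{equation}

  These are the required bounds, and only the domains remain to be checked. Let
  $\cD$ consist of the vectors with spectral support for $H$ in
  $\{0\}\cup[N^{-1},N]$ for some $N$. For $f\in\cD$, \eqref{eq:dens} gives
  $|(f,A^*v)|^2\le\pi^{-1}aN\|f\|^2$, so $\cD\subset D(A^{**})=D(A)$. Hence
  $AK^{-\frac12}$ is defined on $\cD$, and it is closable because its adjoint
  extends $T$. From $\|(K-i)^{-1}Tv\|^2=\Im G(i)\le2a$ we get by duality
  $\|Bf\|^2\le2a\|(K+i)f\|^2$ on $\cD$. As $\cD$ is a core for $K$, it follows
  that $D(K)\subset D(B)$. Therefore
  \begin{equation*}
    S(z)=B(K-z)^{-1}B^*
  \end{equation*}
  is defined on $D(B^*)$, and $S(\bar z)\subset S(z)^*$. Consider
  $(2i)^{-1}(S(z)-S(\bar z))$ in case (i) and $S(z)$ in case (ii). This
  operator is closable, and by polarization it is bounded on the dense subspace
  $D(A^*)$. So it is bounded on all of $D(B^*)$, and the bounds on its
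  quadratic form extend there by continuity.
\end{proof}

The estimates for the flow follow in the usual way.

\begin{corollary}\label{cor:flow}
  In case \textup{(i)}, for all $f\in D(K^{\frac12})$,
  \begin{equation}\label{eq:hom}
    \|Ae^{-itK}f\|_{L^2\cH_1}\le2a^{\frac12}\|K^{\frac12}f\| .
  \end{equation}
  In case \textup{(ii)}, for all step functions $h:\R\to D(A^*)$,
  \begin{equation}\label{eq:inhom}
    \textstyle
    \|\int_0^tAe^{-i(t-s)K}K^{-1}A^*h(s)\,ds\|_{L^2\cH_1}
    \le6a\|h\|_{L^2\cH_1}.
  \end{equation}
\end{corollary}

\begin{proof}
  The range of $A^*$ is orthogonal to $\ker K$, so $A$ vanishes on $\ker K$.
  Thus for $f\in\cD$ we have $Ae^{-itK}f=Be^{-itK}K^{\frac12}f$, and
  Theorem \ref{the:kato} gives \eqref{eq:hom}. The general case follows since
  $\cD$ is a core for $K^{\frac12}$ and $A$ is closed.

  In case (ii), let $v\in D(A^*)$. By \eqref{eq:left} we have
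  $A^*v\in D(K^{-1})$, and by \eqref{eq:hom} the function
  $Ae^{-itK}K^{-1}A^*v=Be^{-itK}B^*v$ lies in $L^2\cH_1$. Since $B$ is closed,
  its Laplace transform $\int_0^\infty e^{izt}(\cdot)\,dt$ is $-iS(z)v$ for
  $\Im z>0$. For $t>0$ the integral $U(t)$ in \eqref{eq:inhom} is a finite sum
  of convolutions of such functions with indicators, so the transforms satisfy
  $\widetilde U(z)=-iS(z)\widetilde h(z)$. By polarization $\|S(z)\|\le6a$.
  Apply Plancherel's theorem on the line $\Im z=\epsilon$ and let
  $\epsilon\downarrow0$. For $t<0$ use the lower half plane.
\end{proof}

\begin{remark}\label{rem:sharp}
  The factors $2$ and $3$ are optimal. Any finite positive measure $\mu$ with
  compact support in $(0,\infty)$ occurs in the proof above: take
  $\cH=L^2(\mu)$, $Hf=\lambda f$, $\cH_1=\C$ and $Af=\int f\,d\mu$. For
  Lebesgue measure on $[1,4]$, $A$ is smooth with constant $\pi$, while
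  $\Im G(x+i0)=2\pi$ for $1<x<2$.

  For (ii), let $\Phi(z)$ be the root of $\Phi+\Phi^{-1}=2-z$ with $|\Phi|<1$,
  where $z\notin[0,4]$. It preserves the upper half plane and has limits
  $\Phi(0)=1$ and $\Phi(4)=-1$. For $\epsilon>0$ put
  \begin{equation*}
    F=\Phi\circ\psi,\qquad \psi(z)=\epsilon\Bigl(z-2+\frac1{1-z}\Bigr).
  \end{equation*}
  Then $F$ preserves the upper half plane, $|F|\le1$, and
  $F(z)\sim-(\epsilon z)^{-1}$ at infinity. So $F$ is the Stieltjes transform
  of a finite positive measure on the compact set
  $\psi^{-1}[0,4]\subset(0,\infty)$, and $A$ is supersmooth with constant $1$.
  Choose $x\in(0,1)$ with $\psi(x^2)=4$. For $k,\tau>0$ we have
  $k(k+x)\le(1+\tau)(k^2+\tau^{-1})$, so \eqref{eq:refl} gives
  \begin{equation*}
    -G(x+i0)=2+G(-x)\ge2+\frac{F(-\tau^{-1})}{1+\tau}.
  \end{equation*}
  The right hand side tends to $3$ if we let $\epsilon\to0$ and then
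  $\tau\to0$.
\end{remark}

\section{Application to large magnetic potentials}\label{sec:appl}

From now on $H$ is the operator of Theorem \ref{the:str}, $A$ is the magnetic
potential, $K=\sqrt H$, and $\|\cdot\|$ is the norm of $L^2(\R^n)$. We fix
$0<\delta<\frac12\min\{\epsilon_0,1\}$ and write
\begin{equation*}
  w=\bra x^{-\frac12-\delta},\qquad
  \rho=\bra x^{-1-\delta},\qquad
  Z=w|D|^{\frac12}.
\end{equation*}

\subsection{Known estimates}

The information we need on $H$ is contained in Theorems 1.1 and 1.2 of
\cite{EGS} and the paragraph preceding them, applied with electric potential
$|A|^2+V$. The projection on the continuous spectrum that appears there is the
identity, because $H\ge0$ and the spectrum in $[0,\infty)$ is shown there to be
absolutely continuous.

\begin{theorem}[\cite{EGS}]\label{the:EGS}
  The closure of $Z$ is $H$-smooth, and $\rho R(i\epsilon)\rho$ remains bounded
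  on $L^2$ as $\epsilon\downarrow0$.
\end{theorem}

We also use four classical facts.
\begin{itemize}
  \item The Stein--Weiss inequality \cite{SW}: if $\alpha>0$, $\beta\ge0$ and
  $\alpha+\beta<\frac n2$, then
  \begin{equation}\label{eq:SW}
    \|\bra x^{-\alpha-\beta}|D|^{-\alpha}f\|\lesssim\|\bra x^{-\beta}f\| .
  \end{equation}
  The usual form has $|x|$ in place of $\bra x$. To get \eqref{eq:SW}, apply
  that form to $\mathbf 1_{|x|>1}f$, and apply it with $\beta=0$ to
  $\mathbf 1_{|x|\le1}f$.
  \item The fractional Leibniz rule combined with Sobolev embedding (see
  \cite[Lemma 2.2]{EGS}):
  \begin{equation}\label{eq:leib}
    \|bf\|_{\dot H^{\frac12}}\lesssim
    (\|b\|_{L^\infty}+\|b\|_{\dot H^{1/2}_{2n}})\|f\|_{\dot H^{\frac12}}.
  \end{equation}
  \item The free Strichartz estimates (see \cite{KT}): for $p,q$ as in
  Theorem \ref{the:str},
  \begin{equation}\label{eq:free}
    \||D|^{\frac1q-\frac1p}e^{\pm it|D|}f\|_{L^pL^q}
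    \lesssim\|f\|_{\dot H^{\frac12}}.
  \end{equation}
  \item The Christ--Kiselev lemma \cite{CK}: let $k(t,s)$ be a continuous
  kernel whose values are bounded operators between Banach spaces $X,Y$. If
  $h\mapsto\int_\R k(t,s)h(s)ds$ has norm $C$ from $L^2X$ to $L^pY$ and $p>2$,
  then $h\mapsto\int_0^tk(t,s)h(s)ds$ has norm at most $c_pC$.
\end{itemize}

\subsection{The perturbation}

For $u,v\in H^1(\R^n)$, the form of $H+\Delta$ is
\begin{equation*}
  Q(u,v)=(Ku,Kv)-(\nabla u,\nabla v)
  =i\int A\cdot(\bar v\nabla u-u\nabla\bar v)+\int(|A|^2+V)u\bar v .
\end{equation*}
By \eqref{eq:ass} we have $|A|^2+|V|\lesssim\rho^2$. The first estimate below
is a version with a single weight of the factorization in
\cite[Section 2]{EGS}, from which we borrow the cancellation of the terms
containing $\nabla w$. The second follows the pattern of
\cite[Proposition 1]{BPST}.

\begin{lemma}\label{lem:Q}
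  We have
  \begin{gather}
    |Q(u,v)|\lesssim\|Zu\|\,\|Zv\|,\qquad u,v\in H^1(\R^n),\label{eq:Q}\\
    \|K^sf\|\simeq\|f\|_{\dot H^s},\qquad f\in D(K^s),\quad|s|\le1 .
    \label{eq:equiv}
  \end{gather}
\end{lemma}

\begin{proof}
  In \eqref{eq:Q} we may take $u,v\in C_c^\infty$. Since
  $w^{-1}=\bra x^{\frac12+\delta}$ is H\"older continuous of order
  $\frac12+\delta<1$, we have $|w(x)-w(y)|\le w(x)w(y)|x-y|^{\frac12+\delta}$.
  Hence, pointwise,
  \begin{equation*}
    \bigl||D|^{\frac12}(wu)-Zu\bigr|
    =c_n\Bigl|\int\frac{w(x)-w(y)}{|x-y|^{n+\frac12}}\,u(y)\,dy\Bigr|
    \lesssim w\,|D|^{-\delta}(w|u|).
  \end{equation*}
  Using \eqref{eq:SW} first with $(\alpha,\beta)=(\delta,\frac12)$ and then
  with $(\alpha,\beta)=(\frac12,\frac12+\delta)$, we get
  \begin{equation}\label{eq:comm}
    \|wu\|_{\dot H^{\frac12}}\lesssim\|Zu\|+\|\rho u\|\lesssim\|Zu\| .
  \end{equation}
  Put $b=w^{-2}A$, which belongs to $L^\infty\cap\dot H^{\frac12}_{2n}$ by
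  \eqref{eq:ass}. The first integral in $Q$ equals
  \begin{equation*}
    (\nabla(wu),b\,wv)-(b\,wu,\nabla(wv)),
  \end{equation*}
  because the terms containing $\nabla w$ cancel. By \eqref{eq:leib} its
  modulus is $\lesssim\|wu\|_{\dot H^{1/2}}\|wv\|_{\dot H^{1/2}}$. The second
  integral has modulus $\lesssim\|\rho u\|\|\rho v\|$, so \eqref{eq:comm} gives
  \eqref{eq:Q}.

  Next, $\Re(R(i\epsilon)\rho\phi,\rho\phi)$ increases to
  $\|K^{-1}\rho\phi\|^2$ as $\epsilon\downarrow0$. So $K^{-1}\rho$ is bounded
  by Theorem \ref{the:EGS}, and since $K$ is injective, duality gives
  $\|\rho u\|\lesssim\|Ku\|$. Also $\|\rho u\|\lesssim\|\nabla u\|$ by Hardy's
  inequality. Together with
  \begin{equation*}
    \bigl|\|Ku\|^2-\|\nabla u\|^2\bigr|=|Q(u,u)|
    \le\tfrac12\|\nabla u\|^2+C\|\rho u\|^2,
  \end{equation*}
  these bounds prove \eqref{eq:equiv} for $s=1$. The other cases follow by
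  interpolation and duality.
\end{proof}

\subsection{The Strichartz estimates}

\begin{proof}[Proof of Theorem \ref{the:str}]
  By \eqref{eq:equiv}, the space $\cD$ of vectors with compact spectral support
  in $(0,\infty)$ is dense in $\dot H^{\pm\frac12}$, so we may assume
  $f,g\in\cD$. Let $u=e^{itK}f$. By \eqref{eq:Q} there is a bounded operator
  $M$ on $L^2$ with $Q(\phi,\psi)=(MZ\phi,Z\psi)$. Setting $h=MZu$, we have
  $u_{tt}-\Delta u=-|D|^{\frac12}(wh)$, and therefore
  \begin{equation}\label{eq:duh}
    u=\cos(t|D|)f+i\frac{\sin(t|D|)}{|D|}Kf
    -|D|^{-\frac12}\int_0^t\sin((t-s)|D|)\,wh(s)\,ds .
  \end{equation}
  The first two terms are estimated by \eqref{eq:free}, since
  $\|Kf\|_{\dot H^{-1/2}}\simeq\|f\|_{\dot H^{1/2}}$ by \eqref{eq:equiv}. For
  the last one, Theorem \ref{the:EGS}, \eqref{eq:hom} and \eqref{eq:equiv} give
  \begin{equation}\label{eq:Zu}
    \|h\|_{L^2L^2}\lesssim\|Ze^{itK}f\|_{L^2L^2}
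    \lesssim\|f\|_{\dot H^{\frac12}}.
  \end{equation}
  In the special case $H=-\Delta$, the second inequality says that
  $\|we^{\pm it|D|}\phi\|_{L^2L^2}\lesssim\|\phi\|$. Composing its dual with
  \eqref{eq:free}, we obtain
  \begin{equation*}
    \Bigl\||D|^{\frac1q-\frac1p-\frac12}
    \int_\R e^{\pm i(t-s)|D|}wh(s)\,ds\Bigr\|_{L^pL^q}
    \lesssim\|h\|_{L^2L^2}
    \qquad\text{for all }h\in L^2L^2 .
  \end{equation*}
  Since $p>2$, the Christ--Kiselev lemma allows us to replace $\int_\R$ by
  $\int_0^t$. (To have a continuous kernel, insert the frequency cutoff
  $\mathbf 1_{[1/N,N]}(|D|)$. The bound is uniform in $N$, so we may let
  $N\to\infty$.) With \eqref{eq:duh} and \eqref{eq:Zu}, this proves the first
  estimate.

  The second estimate follows by applying the first, at times $t$ and $-t$, to
  $f=K^{-1}g$. Indeed $\|f\|_{\dot H^{1/2}}\simeq\|g\|_{\dot H^{-1/2}}$ by
  \eqref{eq:equiv}.
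\end{proof}

\end{document}
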